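\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}

\title[The $K$-theory of rank-3 Bratteli diagrams]
{A short computation of the ordered $K$-theory of twisted rank-3 Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pask, Sierakowski and Sims describing the ordered
$K$-theory of the $C^*$-algebra of a rank-3 Bratteli diagram twisted by an irrational
angle. We place all the rotation algebras involved inside a single rotation algebra of
multipliers. The connecting maps in $K_0$ and $K_1$ are then read off together from one
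Cuntz-Krieger relation, as for an AF algebra.
\end{abstract}

\maketitle

\section{Introduction}

The ordered $K_0$-group of an AF algebra is found by counting edges in a Bratteli diagram.
The $k$-graphs of Kumjian and Pask \cite{KP} provide similar diagrams for other algebras
covered by Elliott's classification program. Pask, Raeburn, R{\o}rdam and Sims \cite{PRRS}
obtained A$\TT$-algebras by replacing the vertices of a Bratteli diagram with cycles, and
Kumjian, Pask and Sims \cite{KPS} developed a related construction for coverings of
$k$-graphs. Pask, Sierakowski and Sims \cite{PSS} then replaced the vertices with
two-coloured cycles and twisted by an irrational angle $\theta$. Their main theorem
\cite[Theorem~5.4]{PSS} gives the ordered $K_0$-group and the $K_1$-group of the resulting
algebra, and shows that the two groups are isomorphic. The limit algebras corresponding to
diagrams with one vertex at each level had been studied earlier, in other terms, by Solel
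\cite{Sol}, who also found their $K$-groups.

The only proof of the general theorem that we know is the original one. It adapts
arguments from \cite{KPS} to embed twisted $2$-graph algebras in one another and to write a
full corner as an inductive limit \cite[Lemma~4.3 and Theorem~4.4]{PSS}. It then builds
explicit isomorphisms of the $2$-graph algebras with matrix algebras over rotation
algebras, and follows generators through these isomorphisms and embeddings, by one argument
for $K_1$ and another for $K_0$ \cite[Lemmas~5.8--5.10]{PSS}. The isomorphism
$K_0 \cong K_1$ appears at the end, when the two answers are compared.

In this paper we show that counting edges is enough. We use two unitary multipliers $U$ and
$W$, the first of which permutes the generators joining consecutive levels, while the second
commutes with them. Each such generator therefore commutes with the rotation algebra
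$C^*(U^N, W)$ for a suitable $N$. Multiplying a Cuntz-Krieger relation by an element $a$ of
this algebra gives
\[
a s_x = \sum_{g \in x\Lambda^{e_3}} s_g \big(a s_{s(g)}\big) s_g^*.
\]
This identity determines the connecting maps on subgroups of finite index, and hence
everywhere. The argument is the same in both degrees, which explains why $K_0 \cong K_1$.
We never need a formula for an embedding of one building block in the next, nor any
uniqueness theorem for $k$-graph algebras. As in \cite{PSS}, we take the classical facts about
irrational rotation algebras as known.

Several ingredients come from earlier work. Filtering by levels is the method of
\cite{PRRS, KPS, PSS}. Summing the edges of one colour to get a unitary multiplier comes from
the description of $k$-graph algebras as crossed products; see \cite{FPS} and, for twisted
algebras, \cite[Theorem~2.1]{BDKP}. Matrix units made from the powers of a single unitary
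are used in \cite[Section~3]{Sol}. The final change of basis in $\ZZ^2$ is that of
\cite{PSS}. What we add is the passage to the commuting subalgebras $C^*(U^N, W)$, with one
normalisation of their $K$-groups that serves for both degrees.

\smallskip

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. In
Section~\ref{sec:main} we state the theorem (Theorem~\ref{thm:main}) and prove it.
Section~\ref{sec:eg} illustrates the argument with two examples.

\section{Preliminaries and notation}\label{sec:prelim}

Here we describe the $3$-graphs of \cite{PSS} and their twisted $C^*$-algebras, and recall
some standard $K$-theory.

\subsection{Rank-3 Bratteli diagrams}
A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a degree functor
$d \colon \Lambda \to \NN^k$ such that a path of degree $m+n$ factorises uniquely as a path
of degree $m$ times a path of degree $n$. Its vertices are the paths of degree $0$, and
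$x\Lambda^n$ denotes the set of paths of degree $n$ with range $x$. When $k = 3$ we call paths
with degree in $\NN e_1$, $\NN e_2$ and $\NN e_3$ \emph{blue}, \emph{red} and \emph{green}
respectively. In particular, vertices count as green paths.

Throughout, $E$ is a \emph{singly connected weighted Bratteli diagram}. So $E^0$ is the
disjoint union of nonempty finite \emph{levels} $E^0_n$, $n \ge 1$, and each edge has its
range in some $E^0_n$ and its source in $E^0_{n+1}$. Every vertex receives an edge, every
vertex outside $E^0_1$ emits one, and there are no parallel edges. The weights $w(v)$,
$v \in E^0$, are positive integers, and $w(r(e))$ divides $w(s(e))$ for each $e \in E^1$.

Written out in terms of edges, the \emph{rank-3 Bratteli diagram} $\Lambda = \Lambda_E$ of
\cite[Definition~5.2]{PSS} is the following $3$-graph.
\begin{itemize}
\item Its vertex set is the union of the sets $\Lambda_v^0 = \{(v,i) : i \in \ZZ/w(v)\ZZ\}$,
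    $v \in E^0$. The level of $(v,i)$ is that of $v$. We put $\sigma(v,i) = (v,i+1)$.
\item Each vertex $x$ is the range of one blue edge $f^1_x$ and one red edge $f^2_x$. Both
    have source $\sigma x$.
\item The green edges are the pairs $(e,j)$ with $e \in E^1$ and $j \in \ZZ/w(s(e))\ZZ$. The
    source of $(e,j)$ is $(s(e),j)$ and its range is $(r(e), j \bmod w(r(e)))$. We put
    $\sigma(e,j) = (e,j+1)$.
\end{itemize}
The factorisation rules, for a vertex $x$ and a green edge $g$, are
\begin{equation}\label{eq:rules}
f^1_x f^2_{\sigma x} = f^2_x f^1_{\sigma x}, \qquad
g f^1_{s(g)} = f^1_{r(g)}\,\sigma(g), \qquad
g f^2_{s(g)} = f^2_{r(g)}\,\sigma(g).
\end{equation}
Every set $x\Lambda^n$ is finite and nonempty.

\subsection{The twisted \texorpdfstring{$C^*$}{C*}-algebra}
Fix $\theta \in \RR \setminus \QQ$ and put $\omega = \exp(2\pi\mathrm{i}\theta)$. The cocycle
called $d_*c^3_\theta$ in \cite{PSS} is
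\[
c(\lambda,\mu) = \omega^{d(\lambda)_2\, d(\mu)_1}.
\]
It equals $1$ if either path is green. The algebra $C^*(\Lambda,c)$ \cite{KPS2} is universal
for elements $s_\lambda$, $\lambda \in \Lambda$, subject to these relations:
\begin{enumerate}
\item[(CK1)] the $s_x$, $x \in \Lambda^0$, are pairwise orthogonal projections;
\item[(CK2)] $s_\lambda s_\mu = c(\lambda,\mu)s_{\lambda\mu}$ if $s(\lambda) = r(\mu)$;
\item[(CK3)] $s_\lambda^* s_\lambda = s_{s(\lambda)}$;
\item[(CK4)] $s_x = \sum_{\lambda \in x\Lambda^n} s_\lambda s_\lambda^*$ for $x \in \Lambda^0$
    and $n \in \NN^3$.
\end{enumerate}
Each $s_x$ is nonzero. Indeed, the infinite-path representation
\cite[Proposition~2.11]{KP} provides nonzero operators $S_\lambda$ satisfying the relations
with $c = 1$. If $Y$ and $Z$ are unitaries with $ZY = \omega YZ$, then the operators
$S_\lambda \otimes Y^{d(\lambda)_1}Z^{d(\lambda)_2}$ satisfy (CK1)--(CK4).

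\subsection{\texorpdfstring{$K$}{K}-theory}
Let $\rho$ be irrational, and let $R$ be a nonzero $C^*$-algebra generated by unitaries $Y$
and $Z$ with $ZY = \exp(2\pi\mathrm{i}\rho)YZ$. We use the following classical results; see
\cite[Chapter~VI]{Dav} for the first and \cite{PV1, PV2, Rie} for the others.
\begin{enumerate}
\item[(R1)] $R$ is simple and has a unique tracial state.
\item[(R2)] The trace induces an order isomorphism of $K_0(R)$ onto
    $\ZZ + \rho\ZZ \subseteq \RR$.
\item[(R3)] $K_1(R)$ is free abelian with basis $[Y], [Z]$.
\end{enumerate}

We also use the basic properties of $K$-theory found in \cite{RLL}. Both $K_1$ and $K_0$,
with its positive cone, respect finite direct sums and inductive limits, and turn the
embedding of an algebra as a diagonal entry of a matrix algebra into an isomorphism. If
$\psi_j \colon R \to D$ are finitely many homomorphisms, and $z_j \in D$ are partial
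isometries with orthogonal ranges and $z_j^*z_j = \psi_j(1)$, then
\begin{equation}\label{eq:additive}
\Big(\sum_j z_j \psi_j(\,\cdot\,) z_j^*\Big)_* = \sum_j (\psi_j)_*
\quad\text{on $K_0(R)$ and $K_1(R)$.}
\end{equation}
This holds because $K$-theory is additive on orthogonal homomorphisms, and because a partial
isometry $z$ dilates to the unitary
$\bigl(\begin{smallmatrix} z & 1-zz^* \\ 1-z^*z & z^* \end{smallmatrix}\bigr)$ over the
unitisation of $D$. As usual, the $K_1$-class of a unitary $z$ of a corner $pDp$ means
$[z + 1 - p]$.

\section{The ordered \texorpdfstring{$K$}{K}-theory of rank-3 Bratteli diagrams}\label{sec:main}

For $v \in E^0$ let $G_v = \frac{1}{w(v)}\ZZ + \theta\ZZ$, ordered as a subgroup of $\RR$.
Direct sums are ordered coordinatewise, and $t\delta_v$ denotes the element $t$ of the summand
indexed by $v$, or its image in a direct limit.

\begin{thm}[{\cite[Theorem~5.4]{PSS}}]\label{thm:main}
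Let $E$ be a singly connected weighted Bratteli diagram, let $\theta$ be irrational, and let
$\Lambda$ and $c$ be as in Section~\ref{sec:prelim}. Define
$A_n \colon \bigoplus_{v \in E^0_n} G_v \to \bigoplus_{u \in E^0_{n+1}} G_u$ and
$B_n \colon \bigoplus_{v \in E^0_n} \ZZ^2 \to \bigoplus_{u \in E^0_{n+1}} \ZZ^2$ by
\begin{align*}
A_n(t\delta_v) &= \sum_{e \in vE^1} t\delta_{s(e)},\\
B_n((p,q)\delta_v) &= \sum_{e \in vE^1} \big(p + (1 - l_e)q,\; l_e q\big)\delta_{s(e)},
\quad\text{where } l_e = \frac{w(s(e))}{w(r(e))}.
\end{align*}
There are isomorphisms
\begin{align*}
h_0 \colon K_0(C^*(\Lambda,c)) &\to \varinjlim\Big(\bigoplus_{v \in E^0_n} G_v, A_n\Big),\\
h_1 \colon K_1(C^*(\Lambda,c)) &\to \varinjlim\Big(\bigoplus_{v \in E^0_n} \ZZ^2, B_n\Big),
\end{align*}
and $h_0$ is an order isomorphism for the direct-limit order. If $\mu_i$ and $\nu_i$ are the
paths with range $(v,i)$ and degrees $(w(v),0,0)$ and $(w(v)-1,1,0)$, then
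\begin{align*}
h_0([s_{(v,i)}]) &= \tfrac{1}{w(v)}\delta_v,\\
\textstyle h_1\big(\big[s_{\mu_i} + \sum_{j \ne i} s_{(v,j)}\big]\big) &= (1,0)\delta_v,\\
\textstyle h_1\big(\big[s_{\nu_i} + \sum_{j \ne i} s_{(v,j)}\big]\big) &= (0,1)\delta_v.
\end{align*}
Moreover, some isomorphism $\Theta \colon K_1(C^*(\Lambda,c)) \to K_0(C^*(\Lambda,c))$ satisfies
\[
h_0 \circ \Theta \circ h_1^{-1}((p,q)\delta_v) = \big(\tfrac{q}{w(v)} + (p+q)\theta\big)\delta_v
\quad\text{for $v \in E^0$ and $p,q \in \ZZ$.}
\]
\end{thm}

We prepare for the proof with three lemmas. The first produces the two multipliers.

\begin{lemma}\label{lem:UW}
The sums $U = \sum_{x \in \Lambda^0} s_{f^1_x}$ and $V = \sum_{x \in \Lambda^0} s_{f^2_x}$
converge strictly to unitary multipliers of $C^*(\Lambda,c)$. Put $W = U^*V$. Then
$WU = \omega UW$, and
\begin{alignat}{2}
U^* s_g U &= s_{\sigma g}, \quad W s_g = s_g W &\quad&\text{if $g$ is a vertex or a green edge,}
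    \label{eq:cov}\\
s_\eta &= U^k V^l s_{s(\eta)} &&\text{if $d(\eta) = (k,l,0)$.}\label{eq:paths}
\end{alignat}
\end{lemma}
\begin{proof}
The terms of each sum have range projections $s_x$ and initial projections $s_{\sigma x}$.
Both families are orthogonal and sum strictly to $1$. So the sums converge strictly to
unitaries, with
\[
s_x U = s_{f^1_x} = U s_{\sigma x} \quad\text{and}\quad s_x V = s_{f^2_x} = V s_{\sigma x}.
\]
Factorising $\eta$ with its blue edges on the left, so that $c$ contributes nothing,
gives~\eqref{eq:paths}. By (CK2), the three rules~\eqref{eq:rules} become
\[
s_x VU = \omega s_x UV, \qquad s_g U = U s_{\sigma g}, \qquad s_g V = V s_{\sigma g}.
\]
The first gives $VU = \omega UV$, and so $WU = \omega UW$. The other two hold for vertices $g$
as well, and give $W s_{\sigma g} = U^* s_g V = s_{\sigma g} W$. As $\sigma$ is bijective,
\eqref{eq:cov} follows.
\end{proof}

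For $m \ge 1$ let
\[
R_m = C^*(U^m, W),
\]
a subalgebra of the multiplier algebra. It satisfies (R1)--(R3) with $\rho = m\theta$, and
$R_N \subseteq R_m$ when $m$ divides $N$. By~\eqref{eq:cov},
\begin{equation}\label{eq:commute}
\text{$R_m$ commutes with $s_g$ whenever $\sigma^m g = g$.}
\end{equation}
The next lemma allows us to treat $K_0$ and $K_1$ together.

\begin{lemma}\label{lem:R}
Let $\epsilon \in \{0,1\}$. Define isomorphisms
$\kappa_m \colon K_\epsilon(R_m) \to \ZZ + m\theta\ZZ$ by the trace if $\epsilon = 0$, and by
$\kappa_m[W] = 1$ and $\kappa_m[U^m] = m\theta$ if $\epsilon = 1$. Under these isomorphisms,
each inclusion $R_N \subseteq R_m$ with $m \mid N$ induces the inclusion
$\ZZ + N\theta\ZZ \subseteq \ZZ + m\theta\ZZ$, and the automorphism $a \mapsto U^*aU$ of $R_m$
induces the identity.
\end{lemma}
\begin{proof}
Both homomorphisms are unital, so they preserve the unique tracial states. This settles
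$\epsilon = 0$. For $\epsilon = 1$, note that $[U^N] = (N/m)[U^m]$ and
$[U^*WU] = [\omega W] = [W]$ in $K_1(R_m)$.
\end{proof}

Next we filter $C^*(\Lambda,c)$ by levels. For $v \in E^0$ let $X_v$ be the finite set of green
paths with source in $\Lambda^0_v$, and let
\[
D_v = \operatorname{span}\{s_\alpha a s_\beta^* : \alpha,\beta \in X_v,\ a \in R_1\}.
\]
For $x \in \Lambda^0_v$, \eqref{eq:commute} shows that there is a homomorphism
\[
\phi_x \colon R_{w(v)} \to C^*(\Lambda,c), \qquad \phi_x(a) = a s_x.
\]

\begin{lemma}\label{lem:limit}
For each $x \in \Lambda^0_v$ there is an isomorphism of $M_{X_v}(R_{w(v)})$ onto $D_v$ that
restricts to $\phi_x$ on the $(x,x)$ entry. The $D_v$ with $v \in E^0_n$ are pairwise
orthogonal, and the algebras $C_n = \bigoplus_{v \in E^0_n} D_v$ increase to a dense subalgebra
of $C^*(\Lambda,c)$.
\end{lemma}
\begin{proof}
Two green paths whose sources are at the same level have either different ranges or equal
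degrees. So the Cuntz-Krieger relations give
\begin{equation}\label{eq:orth}
s_\alpha^* s_\beta = \delta_{\alpha,\beta}\, s_{s(\alpha)}
\quad\text{for } \alpha,\beta \in \textstyle\bigcup_{v \in E^0_n} X_v.
\end{equation}
In particular the $D_v$ with $v \in E^0_n$ are orthogonal.

Fix $x \in \Lambda^0_v$. The map $\phi_x$ is injective because $R_{w(v)}$ is simple and
$s_x \ne 0$. The $U^kW^l$ with $k,l \in \ZZ$ span a dense subspace of $R_1$. By~\eqref{eq:cov},
$s_x U^kW^l s_x$ is $\phi_x(U^kW^l)$ if $w(v)$ divides $k$, and is $0$ otherwise. Hence
$s_x R_1 s_x = \phi_x(R_{w(v)})$. For $\alpha \in X_v$, write $s(\alpha) = \sigma^k x$ with
$0 \le k < w(v)$, and put $z_\alpha = s_\alpha U^{-k}$. Then
$z_\alpha^* z_\beta = \delta_{\alpha,\beta}\, s_x$ by \eqref{eq:cov} and~\eqref{eq:orth}, and
\[
s_\alpha R_1 s_\beta^* = z_\alpha R_1 z_\beta^* = z_\alpha \phi_x(R_{w(v)}) z_\beta^*.
\]
So $(a_{\alpha,\beta}) \mapsto \sum_{\alpha,\beta} z_\alpha \phi_x(a_{\alpha,\beta}) z_\beta^*$ is the
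required isomorphism.

For $\alpha,\beta \in X_v$, (CK4) and~\eqref{eq:cov} give
\[
s_\alpha U^kW^l s_\beta^*
    = \sum_{g \in s(\alpha)\Lambda^{e_3}} (s_\alpha s_g)\, U^kW^l\, (s_\beta s_{\sigma^k g})^*.
\]
The sources of $g$ and $\sigma^k g$ lie in the same $\Lambda^0_u$, one level beyond $v$. Thus
$C_n \subseteq C_{n+1}$. Finally, any path $\lambda$ with source in $\Lambda^0_v$ factorises as
$\alpha\eta$ with $\alpha \in X_v$ and $d(\eta) = (k,l,0)$, and then
$s_\lambda = s_\alpha U^kV^l s_{s(\lambda)} \in D_v$ by~\eqref{eq:paths}. So $\bigcup_n C_n$
contains all the generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\epsilon \in \{0,1\}$. For $x \in \Lambda^0_v$, Lemma~\ref{lem:limit} shows that
$(\phi_x)_* \colon K_\epsilon(R_{w(v)}) \to K_\epsilon(D_v)$ is an isomorphism. The partial
isometry $z = s_x U \in D_v$ satisfies $\phi_{\sigma x}(U^*aU) = z^*\phi_x(a)z$, so
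$(\phi_{\sigma x})_* = (\phi_x)_*$ by \eqref{eq:additive} and Lemma~\ref{lem:R}. Therefore the
isomorphism
\begin{equation}\label{eq:identify}
\tfrac{1}{w(v)}\, \kappa_{w(v)} \circ (\phi_x)_*^{-1} \colon K_\epsilon(D_v) \to G_v
\end{equation}
does not depend on the choice of $x \in \Lambda^0_v$. It is an order isomorphism when
$\epsilon = 0$. We use it to identify $K_\epsilon(C_n)$ with $\bigoplus_{v \in E^0_n} G_v$.

We claim that the inclusion $\iota \colon C_n \to C_{n+1}$ induces $A_n$. Take $v \in E^0_n$ and
$x \in \Lambda^0_v$, and let $N$ be a common multiple of the weights at levels $n$ and $n+1$.
Then $\sigma^N$ fixes each $g \in x\Lambda^{e_3}$, so (CK4) and~\eqref{eq:commute} give
\begin{equation}\label{eq:key}
\phi_x(a) = \sum_{g \in x\Lambda^{e_3}} s_g\, \phi_{s(g)}(a)\, s_g^*
\quad\text{for all } a \in R_N.
\end{equation}
These $s_g$ belong to $C_{n+1}$, and for each $e \in vE^1$ exactly $l_e$ of the edges $g$ have
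the form $(e,j)$. Apply $K_\epsilon$ to~\eqref{eq:key} and evaluate at $\kappa_N^{-1}(t)$, where
$t \in \ZZ + N\theta\ZZ$. By \eqref{eq:additive} and Lemma~\ref{lem:R}, the result is
\[
\iota_*\Big(\frac{t}{w(v)}\delta_v\Big)
    = \sum_{e \in vE^1} l_e \frac{t}{w(s(e))}\delta_{s(e)}
    = A_n\Big(\frac{t}{w(v)}\delta_v\Big).
\]
So $\iota_*$ and $A_n$ agree on a subgroup of finite index in $G_v\delta_v$. Their target is
torsion-free, so they agree on all of $G_v\delta_v$. This proves the claim.

Continuity of $K$-theory now gives isomorphisms
\[
H_\epsilon \colon K_\epsilon(C^*(\Lambda,c)) \to
    \varinjlim\Big(\bigoplus_{v \in E^0_n} G_v, A_n\Big), \qquad \epsilon = 0,1,
\]
and $H_0$ is an order isomorphism. For $x = (v,i)$ we have $s_x = \phi_x(1)$,
and~\eqref{eq:paths} gives $s_{\mu_i} = \phi_x(U^{w(v)})$ and $s_{\nu_i} = \phi_x(U^{w(v)}W)$.
Hence, by~\eqref{eq:identify},
\begin{equation}\label{eq:values}
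H_0[s_x] = \tfrac{1}{w(v)}\delta_v, \quad
H_1[s_{\mu_i}] = \theta\delta_v, \quad
H_1[s_{\nu_i}] = \big(\theta + \tfrac{1}{w(v)}\big)\delta_v.
\end{equation}
Adding $\sum_{j \ne i} s_{(v,j)}$ to $s_{\mu_i}$ or $s_{\nu_i}$ does not change its $K_1$-class.

It remains to use the last two values as a basis of $G_v$. Define isomorphisms
$L_v \colon \ZZ^2 \to G_v$ by $L_v(p,q) = q/w(v) + (p+q)\theta$. For $e \in vE^1$ we have
$L_{s(e)}(p + (1-l_e)q,\, l_e q) = L_v(p,q)$. So the $L_v$ intertwine the $B_n$ with the $A_n$,
and induce an isomorphism $L$ of direct limits. By~\eqref{eq:values}, the maps $h_0 = H_0$,
$h_1 = L^{-1} \circ H_1$ and $\Theta = H_0^{-1} \circ H_1$ have all the stated properties.
\end{proof}

\section{Examples}\label{sec:eg}

The first example shows how the proof extends the computation for AF algebras. The second
shows why we pass to $R_N$.

\begin{eg}
Suppose that every weight is $1$. Then $\sigma$ is the identity, and we can take $N = 1$
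in~\eqref{eq:key}. The case $a = 1$ of that identity is the usual computation of the dimension
group of $E$. Both $K$-groups of $C^*(\Lambda,c)$ are the tensor product of this dimension group
with $\ZZ + \theta\ZZ$.
\end{eg}

\begin{eg}
Suppose that $E^0_n$ is a single vertex of weight $2^{n-1}$. The vertex $x$ of $\Lambda$ at level
$1$ receives two green edges $g$ and $\sigma g$. Conjugation by $U$ interchanges $s_g$ and
$s_{\sigma g}$, so~\eqref{eq:key} is not available for $a = U$. For $a = U^2$ it gives
$2[Us_x] = 2[U^2 s_{s(g)}]$ in $K_1(C_2)$, and we may cancel the factor $2$. For $a = W$ it gives
$[Ws_x] = 2[Ws_{s(g)}]$. In the limit both $K$-groups are $\ZZ[\frac12] + \theta\ZZ$, in agreement
with \cite{Sol} and \cite[Example~6.1]{PSS}.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BDKP} N. Brownlowe, V. Deaconu, A. Kumjian and D. Pask, \emph{Crossed products and
twisted $k$-graph algebras}, arXiv:1407.6427.

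\bibitem{Dav} K. R. Davidson, \emph{$C^*$-algebras by example}, Fields Institute Monographs 6,
Amer. Math. Soc., 1996.

\bibitem{FPS} C. Farthing, D. Pask and A. Sims, \emph{Crossed products of $k$-graph
$C^*$-algebras by $\ZZ^l$}, Houston J. Math. \textbf{35} (2009), 903--933.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math.
\textbf{6} (2000), 1--20.

\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, \emph{$C^*$-algebras associated to coverings of
$k$-graphs}, Doc. Math. \textbf{13} (2008), 161--205.

\bibitem{KPS2} A. Kumjian, D. Pask and A. Sims, \emph{On twisted higher-rank graph
$C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5177--5216.

\bibitem{PRRS} D. Pask, I. Raeburn, M. R{\o}rdam and A. Sims, \emph{Rank-two graphs whose
$C^*$-algebras are direct limits of circle algebras}, J. Funct. Anal. \textbf{239} (2006),
137--178.

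\bibitem{PSS} D. Pask, A. Sierakowski and A. Sims, \emph{Twisted $k$-graph algebras associated to
Bratteli diagrams}, arXiv:1403.4324. Numbering refers to the version of March 2014.

\bibitem{PV1} M. Pimsner and D. Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of
certain cross-product $C^*$-algebras}, J. Operator Theory \textbf{4} (1980), 93--118.

\bibitem{PV2} M. Pimsner and D. Voiculescu, \emph{Imbedding the irrational rotation $C^*$-algebra
into an AF-algebra}, J. Operator Theory \textbf{4} (1980), 201--210.

\bibitem{Rie} M. A. Rieffel, \emph{$C^*$-algebras associated with irrational rotations}, Pacific
J. Math. \textbf{93} (1981), 415--429.

\bibitem{RLL} M. R{\o}rdam, F. Larsen and N. J. Laustsen, \emph{An introduction to $K$-theory for
$C^*$-algebras}, London Math. Soc. Student Texts 49, Cambridge Univ. Press, 2000.

\bibitem{Sol} B. Solel, \emph{Limit $C^*$-algebras associated with an automorphism},
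arXiv:math/0312089.

\end{thebibliography}

\end{document}
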